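\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spt}{Spt}

\begin{document}

\title[A short proof for the singular Wiener bound]{A short proof of the attainability theorems\\ for the singular Wiener bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
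\keywords{Effective conductance, Wiener bound, reticulation, sets of finite length, homotopy, stationary varifolds}
\subjclass{49Q20, 35B27, 28A75}

\begin{abstract}
Huang proved that the kernel of the effective tensor of a coercive periodic network of finite length is the orthogonal complement of the homotopy classes of its closed paths. We give a short elementary proof, in every dimension and with no connectedness or regularity assumption. One inclusion comes from a shortest chain in a finite cover by balls and the Arzel\`a--Ascoli theorem. The other comes from the intermediate value theorem. The network is neither decomposed nor parametrized. We also reprove Huang's characterization of the upper Wiener bound by stationary varifolds, with an explicit formula in place of measurable selection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In which directions does a periodic network conduct? For a finite graph on the torus, Kirchhoff's voltage law gives the answer: an applied field drives no current exactly when it is orthogonal to the winding vector of every cycle. Motivated by leaf venation, Huang \cite{Huang} showed that the same answer holds for an arbitrary compact set of finite length. Such a set may have uncountably many components and need not be rectifiable. In this paper we show that an argument on finite graphs still suffices.

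Let us recall the setting of \cite{Huang}. A \emph{medium} is a positive semi-definite matrix-valued Radon measure $\theta$ on $\T^n=\R^n/\Z^n$. We write $d\theta=\sigma\,d\norm{\theta}$, where $\norm{\theta}=\Tr\theta$ and $\sigma$ is a Borel field of symmetric positive semi-definite matrices of trace one. The \emph{effective tensor} $Q(\theta)$ is the symmetric matrix defined by
\begin{equation}\label{eq.Q}
p\cdot Q(\theta)p=\inf_{\varphi\in C^\infty(\T^n)}\int_{\T^n}(\nabla\varphi+p)\cdot\sigma(\nabla\varphi+p)\,d\norm{\theta},\qquad p\in\R^n.
\end{equation}
The integrand is nonnegative and $\varphi=0$ is admissible, which gives the \emph{singular Wiener bound}
\[
0\le Q(\theta)\le\theta(\T^n).
\]

The main theorem identifies the directions in which the lower bound is attained. For $E\subset\T^n$, let $H_E\subset\Z^n$ be the set of homotopy classes in $\T^n$ of continuous closed paths with image in $E$. The set $E$ is \emph{loopy} if $H_E$ spans $\R^n$, and \emph{reticulate} if one of its connected components is loopy.

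\begin{lettertheorem}[Huang; see Theorem \ref{t.kernel}]\label{t.A}
Let $d\theta=I_{n\times n}\,dw$, where $w$ is a Radon measure on $\T^n$ with support $\Gamma$. Suppose that for some $c>0$
\begin{equation}\label{eq.coercive}
\limsup_{r\to0^+}\frac{w(B_r(x))}{r}>c\qquad\text{for $\Ha^1$-almost every }x\in\Gamma.
\end{equation}
Then
\[
\ker Q(\theta)=H_\Gamma^\perp.
\]
Thus the positive definiteness of $Q(\theta)$ is equivalent to the loopiness of $\Gamma$.
\end{lettertheorem}

The statement in \cite{Huang} also assumes that the upper density in \eqref{eq.coercive} is positive and finite $w$-almost everywhere. We do not need this assumption.

\begin{corollary}[Huang]\label{c.plane}
If $n=2$ in Theorem \ref{t.A}, then $Q(\theta)$ is positive definite exactly when $\Gamma$ is reticulate.
\end{corollary}

The second theorem of \cite{Huang} concerns the upper bound, for general media. The terms in it are defined in Section \ref{s.upper}.

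\begin{lettertheorem}[{\cite[Theorem 4.1]{Huang}}]\label{t.B}
The realization map $\Ta$ from varifolds on $\T^n$ to media is weak* continuous and onto. For every medium $\theta$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $Q(\theta)=\theta(\T^n)$;
\item $\nabla\cdot\theta=0$ as a distribution;
\item every varifold in $\Ta^{-1}(\theta)$ is stationary;
\item some varifold in $\Ta^{-1}(\theta)$ is stationary.
\end{enumerate}
\end{lettertheorem}

\subsection{Discussion on the proofs}

\subsubsection{An outline for the lower attainability}
The only earlier proof of Theorem \ref{t.A} that we know is the one in \cite[Sections 5 and 6]{Huang}. It has three stages. First, $Q(\theta)$ is written as a sum over countably many components of $\Gamma$, using semi-continuity of $Q$, quasi-components and an inductive selection. Second, for connected $\Gamma$ and $p\perp H_\Gamma$, a Wa\.zewski parametrization of $\Gamma$ is lifted to an intermediate covering space. This produces a function $\varphi$ with $\nabla\varphi=-p$ near $\Gamma$. Third, every class in $H_\Gamma$ is represented by a Lipschitz path of controlled length and multiplicity, and the resulting lower bound is extended to real directions by Dirichlet approximation.

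We keep Huang's idea of solving $\nabla\varphi=-p$ near $\Gamma$, but we do so on all of $\Gamma$ at once. Cover $\Gamma$ by finitely many small balls whose radii sum to less than $\Ha^1(\Gamma)+1$. The only obstruction to solving the equation on their union is a closed chain of balls whose winding vector is not orthogonal to $p$. The key observation is that \emph{a shortest such chain uses no ball twice}. Its length is therefore bounded independently of the size of the balls. If there were obstructions at all scales, they would subconverge to a closed path in $\Gamma$ itself, contradicting $p\perp H_\Gamma$. This replaces the first two stages.

For the reverse inclusion we leave the closed path as it is, however irregular. If its class is $q$, the potential $\varphi+p\cdot x$ maps its lift onto an interval of length at least $|p\cdot q|$. This forces a lower bound on $\int_\Gamma|\nabla\varphi+p|\,d\Ha^1$ for every real $p$, and replaces the third stage.

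Besides the definition and elementary properties of $\Ha^1$, these arguments use only the Arzel\`a--Ascoli theorem. As in \cite{Huang}, a standard density theorem is used beforehand to rewrite the hypothesis \eqref{eq.coercive}.

\subsubsection{The upper attainability}
The equivalences in Theorem \ref{t.B} are a first variation computation, for which we follow \cite{Huang}. The simplification is in the surjectivity of $\Ta$. In \cite{Huang} it is deduced from a description of the range of $\Ta$ on $k$-varifolds, by the Krein--Milman and Kuratowski--Ryll-Nardzewski theorems. Here we read off a preimage from the columns of $\sigma^{1/2}$.

\subsection{Literature}

\subsubsection{Loops and effective tensors}
For the classical Wiener bound we refer to \cite[Section 1.6]{JKO}. An earlier analogue of Theorem \ref{t.A} is due to Hairer and Pardoux \cite[Section 4]{HP}. For a class of degenerate periodic diffusions with smooth coefficients, they show that the range of the effective diffusivity is spanned by the classes of loops in the interior of the support of the invariant measure. They too obtain one inclusion by following a corrector along a loop.

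\subsubsection{Sets of finite length}
Both of our lemmas adapt classical arguments. Passing from chains of bounded length to a Lipschitz path is the usual proof that a continuum of finite length is path-connected; see \cite[Chapter 3]{Falconer} and \cite[Proposition 3.4]{AO}. We combine it with the familiar splitting of a closed walk at a repeated vertex, which lets us keep track of the winding vector and makes connectedness unnecessary. The lower bound is a weighted form of the usual proof that $\Ha^1(E)\ge\operatorname{diam}E$ for connected $E$; see \cite[Lemma 2.11]{AO}. None of these results, and no result of \cite{Huang}, is assumed below.

\subsection{Structure of the paper}
Section \ref{s.prelim} fixes notation. Section \ref{s.upper} contains the proof of Theorem \ref{t.B}. Section \ref{s.lower}, which is independent of Section \ref{s.upper}, contains the proofs of Theorem \ref{t.A} and Corollary \ref{c.plane}.

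\section{Preliminaries}\label{s.prelim}

\subsection{Torus and closed paths}
Let $\pi:\R^n\to\T^n$ be the projection, and write $\widetilde\Gamma=\pi^{-1}(\Gamma)$ for $\Gamma\subset\T^n$. A closed path in $\T^n$ lifts to a path $\gamma:[0,1]\to\R^n$, and its homotopy class is identified with $\gamma(1)-\gamma(0)\in\Z^n$. Hence
\begin{equation}\label{eq.H}
H_\Gamma=\big\{q\in\Z^n\ ;\ q=\gamma(1)-\gamma(0)\text{ for some continuous }\gamma:[0,1]\to\widetilde\Gamma\big\}.
\end{equation}

\subsection{Hausdorff measure and density}\label{ss.density}
Recall that $\Ha^1(E)$ is the supremum over $\delta>0$ of the infimum of $\sum_i\operatorname{diam}E_i$ over countable covers of $E$ by sets of diameter at most $\delta$. It is immediate that $\Ha^1(u(E))\le\operatorname{Lip}(u)\Ha^1(E)$ for a Lipschitz map $u$ on $E$. On $\R$, the measure $\Ha^1$ is the Lebesgue measure.

We use the following density theorem \cite[Theorem 2.56]{AFP}. If $\nu$ is a Radon measure on $\R^n$, $t>0$, and $\limsup_{r\to0^+}\nu(B_r(x))/(2r)\ge t$ at every point of a Borel set $E$, then $\nu\ge t\,\Ha^1|_E$. Applied to the periodic extension of $w$, it shows that \eqref{eq.coercive} implies
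\begin{equation}\label{eq.density}
w\ge\tfrac c2\,\Ha^1|_\Gamma.
\end{equation}

\subsection{The effective quadratic form}
In $L^2(\norm\theta;\R^n)$, let $\Pi$ be the orthogonal projection onto the orthogonal complement of the subspace $\{\sigma^{1/2}\nabla\varphi\ ;\ \varphi\in C^\infty(\T^n)\}$. The infimum in \eqref{eq.Q} equals $\norm{\Pi(\sigma^{1/2}p)}_{L^2}^2$, so it is a nonnegative quadratic form in $p$. In particular, $p\in\ker Q(\theta)$ if and only if this infimum is zero.

\section{Stationary varifolds and the upper Wiener bound}\label{s.upper}

In this section we prove Theorem \ref{t.B}. For $1\le k\le n$, a \emph{$k$-varifold} is a Radon measure $\mu$ on $\T^n\times G(k,n)$, where $G(k,n)$ is the Grassmannian of $k$-planes in $\R^n$. The space of varifolds is the disjoint union of these spaces over $k$. With $P_\tau$ the orthogonal projection onto $\tau$, the \emph{realization map} is given by
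\begin{equation}\label{eq.T}
\Ta(\mu)(E)=\frac1k\int_{E\times G(k,n)}P_\tau\,d\mu(x,\tau)\qquad\text{for Borel }E\subset\T^n.
\end{equation}
It goes back to \cite[Remark 3.2]{AS}. The varifold $\mu$ is \emph{stationary} if $\int\Tr(P_\tau\nabla\Phi(x))\,d\mu=0$ for all $\Phi\in C^\infty(\T^n;\R^n)$. The equation $\nabla\cdot\theta=0$ means that $\int\Tr(\sigma\nabla\Phi)\,d\norm\theta=0$ for all such $\Phi$.

\begin{proof}[Proof of Theorem \ref{t.B}]
The map $\Ta$ is weak* continuous because $(x,\tau)\mapsto f(x)P_\tau$ is continuous for each $f\in C(\T^n)$. Given a medium $\theta$, consider the Borel vector fields $v_i=\sigma^{1/2}e_i$, where $e_1,\dots,e_n$ is the standard basis. Define a $1$-varifold $\mu$ by
\[
\int g\,d\mu=\sum_{i=1}^n\int_{\{v_i\ne0\}}g\big(x,\R v_i(x)\big)\,|v_i(x)|^2\,d\norm\theta(x).
\]
Since $|v|^2P_{\R v}=v\otimes v$ and $\sum_iv_i\otimes v_i=\sigma$, we have $\Ta(\mu)=\theta$. Thus $\Ta$ is onto.

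By \eqref{eq.T}, every $k$-varifold $\mu\in\Ta^{-1}(\theta)$ satisfies
\[
\int\Tr(P_\tau\nabla\Phi)\,d\mu=k\int\Tr(\sigma\nabla\Phi)\,d\norm\theta.
\]
As $\Ta^{-1}(\theta)$ is nonempty, (b), (c) and (d) are equivalent. Finally, expanding \eqref{eq.Q} shows that (a) holds if and only if
\[
2\int\nabla\varphi\cdot\sigma p\,d\norm\theta+\int\nabla\varphi\cdot\sigma\nabla\varphi\,d\norm\theta\ge0\qquad\text{for all }\varphi\text{ and }p.
\]
Replacing $\varphi$ by $t\varphi$ with $t\in\R$, we see that this holds exactly when the first integral always vanishes. That is condition (b) for the fields $\Phi=\varphi p$, which span $C^\infty(\T^n;\R^n)$.
\end{proof}

\section{Loops, reticulation and the lower Wiener bound}\label{s.lower}

In this section we prove the following theorem. By \eqref{eq.density} it implies Theorem \ref{t.A}. It also contains the formulation in \cite[Theorem 6.5]{Huang}, where $dw=a\,d\Ha^1|_\Gamma$ with $a$ integrable and bounded below by a positive constant.

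\begin{theorem}\label{t.kernel}
Let $d\theta=I_{n\times n}\,dw$, where $w$ is a Radon measure on $\T^n$ with support $\Gamma$. If $w\ge\lambda\,\Ha^1|_\Gamma$ for some $\lambda>0$, then $\ker Q(\theta)=H_\Gamma^\perp$.
\end{theorem}

Each inclusion follows from a lemma about the set $\Gamma$ alone. We prove the two lemmas in Sections \ref{ss.chains} and \ref{ss.lower} and conclude in Section \ref{ss.proof}.

\subsection{Chains of balls}\label{ss.chains}

\begin{lemma}\label{l.potential}
Let $\Gamma\subset\T^n$ be compact with $\Ha^1(\Gamma)<\infty$, and let $p\in H_\Gamma^\perp$. Then there is $\varphi\in C^\infty(\T^n)$ such that $\nabla\varphi+p=0$ in a neighborhood of $\Gamma$.
\end{lemma}

\begin{proof}
Put $L=\Ha^1(\Gamma)+1$ and let $\delta>0$. By the definition of $\Ha^1$, the set $\Gamma$ is a countable union of nonempty sets of diameter less than $\delta$ whose diameters sum to less than $L$. Enclose each set in an open ball centered at one of its points, with radius slightly larger than the diameter of the set, and take a finite subcover. Lifting the centers, we obtain finitely many open balls $B_i=B_{r_i}(x_i)\subset\R^n$ with
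\[
x_i\in\widetilde\Gamma\cap[0,1)^n,\qquad r_i<\delta,\qquad\sum_ir_i<L,\qquad
\widetilde\Gamma\subset U:=\bigcup_i\bigcup_{k\in\Z^n}(B_i+k).
\]
A \emph{chain} with $m$ steps is a sequence $(i_0,k_0),\dots,(i_m,k_m)$, with $k_j\in\Z^n$, such that $B_{i_{j-1}}+k_{j-1}$ meets $B_{i_j}+k_j$ for $1\le j\le m$. Call it \emph{winding} if
\[
i_m=i_0\qquad\text{and}\qquad p\cdot k_m\ne p\cdot k_0.
\]

\emph{Step 1. In a winding chain with the fewest steps, $i_1,\dots,i_m$ are distinct.}
Suppose $i_s=i_t$ with $1\le s<t\le m$. The part of the chain from $s$ to $t$ has fewer than $m$ steps, so it is not winding. Hence $p\cdot k_s=p\cdot k_t$. Delete the terms $s+1,\dots,t$, and add $k_s-k_t$ to $k_j$ for all $j>t$. The result is a chain from $(i_0,k_0)$ to $(i_m,k_m+k_s-k_t)$. It is winding and has fewer than $m$ steps, a contradiction.

\smallskip
\emph{Step 2. For some $\delta$ there is no winding chain.}
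Suppose there is one for every $\delta$. Take one with the fewest steps, and translate it so that $k_0=0$. Let $\gamma_\delta:[0,1]\to\R^n$ be the constant speed polygonal path through the successive centers $x_{i_j}+k_j\in\widetilde\Gamma$. By $i_0=i_m$ and Step 1, its length is at most
\[
\sum_{j=1}^m(r_{i_{j-1}}+r_{i_j})=2\sum_{j=1}^mr_{i_j}<2L.
\]
Thus $\gamma_\delta$ is $2L$-Lipschitz. It starts in $[0,1)^n$, and it stays within distance $\delta$ of $\widetilde\Gamma$ because its edges are shorter than $2\delta$. Moreover,
\[
q_\delta:=\gamma_\delta(1)-\gamma_\delta(0)=k_m\in\Z^n,\qquad p\cdot q_\delta\ne0.
\]
By the Arzel\`a--Ascoli theorem, along a sequence $\delta\to0$ the paths $\gamma_\delta$ converge uniformly to a path $\gamma$, which lies in the closed set $\widetilde\Gamma$. The integer vectors $q_\delta$ converge to $q=\gamma(1)-\gamma(0)$, so they are eventually equal to $q$. Therefore $p\cdot q\ne0$, and $q\in H_\Gamma$ by \eqref{eq.H}. This contradicts $p\in H_\Gamma^\perp$.

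\smallskip
\emph{Step 3. Construction of $\varphi$.}
Fix $\delta$ as in Step 2. The components of $U$ are open and are permuted by the translations in $\Z^n$. A component $V$ is a connected union of open balls $B_i+l$, so any two of these balls are joined by a chain. If $V+k=V$ with $k\in\Z^n$, there is thus a chain from some $(i,l)$ to $(i,l+k)$. It is not winding, and so
\begin{equation}\label{eq.stabilizer}
V+k=V\quad\Longrightarrow\quad p\cdot k=0.
\end{equation}
Choose one component $V$ in each $\Z^n$-orbit, and set $h=p\cdot k$ on $V+k$ for $k\in\Z^n$. By \eqref{eq.stabilizer}, this is a well-defined locally constant function on $U$, and $h(x+k)=h(x)+p\cdot k$. Hence $h(x)-p\cdot x$ is periodic, and it descends to a smooth function with gradient $-p$ on the open set $\pi(U)\supset\Gamma$. Multiplying by a cutoff in $C_c^\infty(\pi(U))$ that equals $1$ near $\Gamma$ gives $\varphi$.
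\end{proof}

\subsection{A lower bound along closed paths}\label{ss.lower}

\begin{lemma}\label{l.period}
Let $\Gamma\subset\T^n$ be compact with $\Ha^1(\Gamma)<\infty$, and let $q\in H_\Gamma$. Then there is $N=N(\Gamma,q)<\infty$ such that
\[
|p\cdot q|\le N\int_\Gamma|\nabla\varphi+p|\,d\Ha^1\qquad\text{for all }p\in\R^n\text{ and }\varphi\in C^\infty(\T^n).
\]
\end{lemma}

\begin{proof}
Let $K\subset\widetilde\Gamma$ be the image of a path $\gamma$ as in \eqref{eq.H}. Being compact, $K$ meets only a finite number $N$ of the cubes $k+[0,1)^n$, $k\in\Z^n$. The map $\pi$ preserves $\Ha^1$ on each of these cubes, so
\begin{equation}\label{eq.cubes}
\int_Kf\circ\pi\,d\Ha^1\le N\int_\Gamma f\,d\Ha^1\qquad\text{for all Borel }f\ge0.
\end{equation}
In particular $\Ha^1(K)<\infty$.

Let $u(x)=\varphi(\pi(x))+p\cdot x$. Since $u(\gamma(1))-u(\gamma(0))=p\cdot q$, the intermediate value theorem shows that $u(K)$ contains an interval of length $|p\cdot q|$. Partition $\R^n$ into half-open cubes $D$ of side $\varepsilon$. On $D$ the Lipschitz constant of $u$ is at most $\sup_D|\nabla u|$, and therefore
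\[
|p\cdot q|\le\sum_D\Ha^1\big(u(K\cap D)\big)\le\sum_D\Big(\sup_D|\nabla u|\Big)\,\Ha^1(K\cap D).
\]
Since $\nabla u=(\nabla\varphi+p)\circ\pi$ is uniformly continuous, the last sum tends to $\int_K|\nabla u|\,d\Ha^1$ as $\varepsilon\to0$. Now apply \eqref{eq.cubes} with $f=|\nabla\varphi+p|$.
\end{proof}

\subsection{Proof of Theorem \ref{t.kernel}}\label{ss.proof}

\begin{proof}
The set $\Gamma$ is compact, and $\Ha^1(\Gamma)\le w(\T^n)/\lambda<\infty$. If $p\in H_\Gamma^\perp$, the function $\varphi$ of Lemma \ref{l.potential} satisfies $\int|\nabla\varphi+p|^2\,dw=0$. Thus $p\in\ker Q(\theta)$.

Conversely, let $q\in H_\Gamma$. Lemma \ref{l.period}, the Cauchy--Schwarz inequality and $w\ge\lambda\Ha^1|_\Gamma$ give, for all $p$ and $\varphi$,
\[
\lambda(p\cdot q)^2\le\lambda N^2\Ha^1(\Gamma)\int_\Gamma|\nabla\varphi+p|^2\,d\Ha^1\le N^2\Ha^1(\Gamma)\int_{\T^n}|\nabla\varphi+p|^2\,dw.
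\]
Taking the infimum over $\varphi$, we get
\begin{equation}\label{eq.quantitative}
\lambda(p\cdot q)^2\le N^2\Ha^1(\Gamma)\;p\cdot Q(\theta)p.
\end{equation}
Hence every $p\in\ker Q(\theta)$ is orthogonal to every $q\in H_\Gamma$.
\end{proof}

\begin{remark}
Summing \eqref{eq.quantitative} over a maximal linearly independent subset of $H_\Gamma$ gives $p\cdot Q(\theta)p\ge C\lambda|p|^2$ on the real span of $H_\Gamma$, with $C>0$ depending only on $\Gamma$. This recovers the quantitative bound of \cite[Section 6.4]{Huang}.
\end{remark}

\begin{remark}
Lemma \ref{l.potential} fails without finite length. Let $\Gamma\subset\T^2$ be the closure of the projection of the curve $(t,\frac14\sin(t^{-1}-1))$, $0<t\le1$. This is a Warsaw circle, and $H_\Gamma=\{0\}$. Yet every neighborhood of $\Gamma$ contains a closed path of class $e_1$, so $\nabla\varphi=-e_1$ has no solution near $\Gamma$.
\end{remark}

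\subsection{Reticulation in dimension \texorpdfstring{$n=2$}{n=2}}

It remains to recall the classical reason why closed paths in $\T^2$ with independent classes must meet.

\begin{proof}[Proof of Corollary \ref{c.plane}]
A reticulate set is loopy, so by Theorem \ref{t.A} we only need to show that a loopy set $\Gamma\subset\T^2$ is reticulate. Take closed paths $\gamma_1,\gamma_2:\R/\Z\to\Gamma$ with linearly independent classes $q_1,q_2$. The map $(s,t)\mapsto\gamma_1(s)-\gamma_2(t)$ from $\T^2$ to itself is homotopic to $(s,t)\mapsto\pi(sq_1-tq_2)$. Its degree is therefore $-\det(q_1,q_2)\ne0$, so it is onto and takes the value $0$. Thus the two paths meet. They lie in the same component of $\Gamma$, and that component is loopy.
\end{proof}

\end{document}
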